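\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Symmetry of minimizers]{Symmetry and asymmetry of minimizers\\
of noncoercive functionals of $m$-Laplacian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize $\int|\nabla v|^m(1+|v|)^{-m\theta}$ on a ball or an annulus, among
functions with zero mean value and unit $L^p$ norm. For all $1<m<\infty$,
$0\le\theta<1$ and all subcritical $p>1$, we prove that every minimizer is axially
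symmetric and strictly decreasing in the polar angle. With a lower order term whose
derivative is merely continuous in $v$, every minimizer without a dead core is
foliated Schwarz symmetric, and no sign condition is needed. A two dimensional
example shows that a dead core can break the symmetry, even for $m=2$. The method
also applies to the second eigenfunctions of the $m$-Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a ball or an annulus centered at the origin of $\R^N$, $N\ge2$, and
consider the quotient
\begin{equation}\label{quot}
v\mapsto\frac{\|\nabla v\|_m}{\|v\|_p},\qquad v\in W^{1,m}(\Omega),\quad\int_\Omega v=0 .
\end{equation}
For $m=p=2$ its minimizers are the first nonconstant Neumann eigenfunctions. They
depend only on $|x|$ and on the angle with a fixed direction, and they decrease in
this angle. Such functions are called foliated Schwarz symmetric.

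For $m=2$ this symmetry persists in many nonlinear problems. Gir\~ao and Weth
\cite{GW} proved it, with strict monotonicity, for \eqref{quot} in a ball when
$p\ge2$. Related results are in \cite{BWW,PW,ST}, and weights are treated in
\cite{BCCM}. Brock, Croce, Guib\'e and Mercaldo \cite{BCGM} passed to a noncoercive
functional with a lower order term. The common strategy is to compare a minimizer
with its two-point rearrangements by the strong maximum principle.

For $m\ne2$ this strategy fails at the critical points of the minimizer.
Symmetrization still produces \emph{one} symmetric minimizer. For an
\emph{arbitrary} minimizer with two constraints, the theorem of Mari\c s \cite{Ma}
gives rotational symmetry about a two dimensional subspace. The strong comparison
principles of Damascelli and Sciunzi \cite{DS} (see \cite{Le} for a recent
improvement) need a right-hand side of one sign, which the Neumann condition
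excludes. We know of no earlier proof that all minimizers of \eqref{quot} are foliated
Schwarz symmetric when $m\ne2$.

In this paper we study
\begin{equation}\label{P}
\inf\Big\{\int_\Omega\frac{|\nabla v|^m-F(|x|,v)}{(1+|v|)^{m\theta}}\,dx:\
\Psi(v)\in W^{1,m}(\Omega),\ \int_\Omega v=0,\ \|v\|_p=1\Big\},
\end{equation}
where $\Psi(\xi)=\int_0^\xi(1+|t|)^{-\theta}dt$ and
\begin{equation}\label{exps}
1<m<\infty,\qquad 0\le\theta<1,\qquad 1<p<(1-\theta)m^* .
\end{equation}
Here $m^*=Nm/(N-m)$ if $m<N$, and $m^*=\infty$ otherwise. The function $F(r,t)$ is
measurable in $r$ and of class $C^1$ in $t$, with
\begin{equation}\label{growth}
F(r,0)=0,\qquad |F_t(r,t)|\le C(1+|t|)^{p-1}.
\end{equation}
We put $g(r,t)=\frac1m\partial_t\big[F(r,t)(1+|t|)^{-m\theta}\big]$. The case $m=2$,
$0<\theta<\frac12$ is the problem of \cite{BCGM}. Their Theorem 4.1 states that all
minimizers are then foliated Schwarz symmetric if $p\ge2$, or if
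\begin{equation}\label{sign}
t\,g(r,t)\le0\qquad\text{for all }r,t .
\end{equation}

Our main result is Theorem \ref{main}. For $F\equiv0$ it says that, in the whole
range \eqref{exps}, every minimizer is axially symmetric and strictly decreasing in
the polar angle. For $F_t$ continuous, and Lipschitz in $r$, it says that the only
obstruction to foliated Schwarz symmetry is a dead core. This holds for every $m$,
without \eqref{sign} and without a Lipschitz condition in $t$.

The obstruction does occur. Theorem \ref{example} gives a nonsymmetric minimizer
for $N=m=p=2$ under all the hypotheses of \cite{BCGM}. Thus Theorem 4.1 of
\cite{BCGM}, as stated in the arXiv version, needs a further assumption. Step 4 of
its proof uses that certain difference quotients are bounded, which is true if $F_t$
is locally Lipschitz in $t$. With this assumption their theorem is contained in
Theorem \ref{main}(c). We do not discuss the antisymmetry questions of
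\cite{GW,BCGM}; see \cite{Zh} for recent progress.

The proof rests on a symmetry criterion, Theorem \ref{criterion}, which involves no
boundary condition. We use it also for all second Dirichlet eigenfunctions of the
$m$-Laplacian (Corollary \ref{eigen}). Several ingredients are borrowed. Drawing
pointwise information from the $C^1$ regularity of two-point rearrangements is an
idea of Brock \cite{Br}. The role of the measure of the critical set goes back to
Brothers and Ziemer \cite{BZ}. Local inversion was used for continuous
nonlinearities by Dolbeault, Felmer and Monneau \cite{DFM}, and Pohozaev identities
for sublinear unique continuation by Soave and Weth \cite{SW}. Mercuri
\cite{Me1,Me2} recently proved unique continuation for
$|\Delta_mU|\le C|U|^{m-1}$ in the plane and in symmetric settings, and we claim no
novelty for that case of Proposition \ref{band}.

The main difficulty is to exclude a sphere of critical points across which the axis
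of symmetry jumps. Next to such a sphere, monotonicity in the angle makes a stream
function nonnegative, and this yields the growth estimate that we need.

Section \ref{s2} deals with existence and the Euler equation. The criterion is proved
in Sections \ref{s3} and \ref{s4} and applied in Section \ref{s5}. Section \ref{s6}
contains the example.

\section{Existence of a minimizer}\label{s2}

We write $\Phi=\Psi^{-1}$ and $\mu=m/(m-1)$, and $S_r$ is the sphere $|x|=r$. The
radii of $\Omega$ are $0\le R_1<R_2$.

\begin{theorem}\label{exist}
Under \eqref{exps} and \eqref{growth}, problem \eqref{P} has a minimizer. If $u$ is
any minimizer, then $U=\Psi(u)$ belongs to $C^1(\Omega)$. There are $c,d\in\R$ such
that $U$ is a weak solution, with Neumann boundary condition, of
\begin{equation}\label{euler}
-\Delta_mU=f(|x|,U),\qquad
f(r,\Psi(t))=(1+|t|)^\theta\big(g(r,t)-c-d|t|^{p-2}t\big).
\end{equation}
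Moreover
\begin{align}
d&=\int_\Omega u\,g(|x|,u)-\int_\Omega|\nabla U|^m\Big(1-\frac{\theta|u|}{1+|u|}\Big),
\label{d}\\
c|\Omega|&=\int_\Omega\Big(g(|x|,u)-d|u|^{p-2}u+\theta|\nabla U|^m\frac{\sgn u}{1+|u|}\Big).
\label{c}
\end{align}
In particular, \eqref{sign} implies $d<0$.
\end{theorem}

\begin{proof}
In terms of $V=\Psi(v)$ the gradient term is $\int|\nabla V|^m$. The other term and
the constraints have growth at most $|V|^{p/(1-\theta)}$, which is subcritical. So
they are of class $C^1$ and weakly sequentially continuous on $W^{1,m}(\Omega)$. On
admissible functions the term with $F$ is bounded, and $|V|\le|v|$. Hence minimizing
sequences are bounded in $W^{1,m}(\Omega)$, and a minimizer exists.

As $u$ is not constant, the differentials of the constraints are independent, and
\eqref{euler} follows. We have $|f(r,t)|\le C(1+|t|)^{p/(1-\theta)-1}$, so $U$ is
locally bounded \cite{Se} and locally $C^{1,\alpha}$ \cite{DB,To}. Finally,
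$u(1+|u|)^{-\theta}$ and $(1+|u|)^{-\theta}$ are Lipschitz functions of $U$. Using them
as test functions gives \eqref{d} and \eqref{c}.
\end{proof}

We shall use three known facts on weak solutions of $-\Delta_mU=h$ with $h$ bounded.
\begin{enumerate}
\item[(K1)] If $|h|\le\beta$ in a ball $B_{2\ell}$, then $\sup_{B_\ell}|\nabla U|$ and
$\ell^\alpha[\nabla U]_{C^\alpha(B_\ell)}$ are bounded by
$C(\ell^{-N}\int_{B_{2\ell}}|\nabla U|^m)^{1/m}+C(\beta\ell)^{1/(m-1)}$ \cite{DB,To}.
\item[(K2)] $|\nabla U|^{m-2}\nabla U\in W^{1,2}_{loc}$ \cite{CM}. Hence $h=0$ a.e.\ on
$\{\nabla U=0\}$.
\item[(K3)] If $U>0$ and $h\ge-CU^{m-1}$ in a ball $B$, $U\in C^1(\overline B)$, and
$U(x)=0$ at some $x\in\partial B$, then $\nabla U(x)\ne0$ \cite[Theorem 5]{Va}.
\end{enumerate}

\section{Identification of symmetry}\label{s3}

\begin{definition}
Let $H$ be an open half-space with $0\in\partial H$, and let $\sigma$ be the
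reflection in $\partial H$. The two-point rearrangement $U_H$ equals
$\max\{U,U\circ\sigma\}$ in $H$ and $\min\{U,U\circ\sigma\}$ outside $H$.
\end{definition}

\begin{definition}
$U$ is \emph{foliated Schwarz symmetric} with respect to $P\in S_1$ if it depends only
on $r=|x|$ and $\varphi=\arccos(P\cdot x/|x|)$ and is nonincreasing in $\varphi$. It is
\emph{strictly} so if it is strictly decreasing in $\varphi$ for every $r\in(R_1,R_2)$.
We use the same terms for the restriction of $U$ to one sphere.
\end{definition}

In this section and the next, $f$ is any locally bounded Carath\'eodory function on
$(R_1,R_2)\times\R$. We consider locally bounded weak solutions of
\begin{equation}\label{E}
-\Delta_mU=f(|x|,U)\qquad\text{in }\{R_1<|x|<R_2\},
\end{equation}
which are of class $C^1$ by (K1). We fix a set $\mathcal T\subset\R$ without
accumulation points.

\begin{definition}\label{types}
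Let $(r_0,t_0)=(|x|,U(x))$. Say that (L) holds if, near $(r_0,t_0)$, $f$ is
continuous, and Lipschitz in $r$ uniformly in $t$. The point $x$ is
\begin{itemize}
\item \emph{ordinary} if (L) holds and $\nabla U(x)\ne0$, or if $m=2$ and, for some
$C$, $f(r,t)+Ct$ is nondecreasing in $t$ near $(r_0,t_0)$;
\item a \emph{ridge point} if (L) holds, $\nabla U(x)=0$ and $f(r_0,t_0)\ne0$;
\item \emph{flat} if (L) holds, $\nabla U(x)=0$, $t_0\in\mathcal T$, and near
$(r_0,t_0)$ one of the following is true:
\begin{enumerate}
\item[(F1)] $|f(r,t)|\le C|t-t_0|^{m-1}$;
\item[(F2)] $f$ does not depend on $r$, and
$f(t_0+\tau)=(\kappa+o(1))|\tau|^{\gamma-2}\tau$ as $\tau\to0$, with $\kappa>0$ and
$1<\gamma<m$;
\end{enumerate}
\item \emph{singular} if it is none of these.
\end{itemize}
\end{definition}

The ordinary points form an open set. Our criterion is the following.

\begin{theorem}\label{criterion}
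Suppose that $U$ and all its rearrangements $U_H$ solve \eqref{E}. Suppose also that,
for each $r\in(R_1,R_2)$, the singular points of $U$ on $S_r$ have surface measure
zero. Then $U$ is radial or strictly foliated Schwarz symmetric.
\end{theorem}

We begin with a local comparison principle.

\begin{lemma}\label{scp}
Let $U_1\ge U_2$ solve \eqref{E} near $x$, with $U_1(x)=U_2(x)$. If $x$ is ordinary for
$U_2$, then $U_1=U_2$ near $x$.
\end{lemma}

\begin{proof}
If $m=2$ and $f+Ct$ is nondecreasing, then $(-\Delta+C)(U_1-U_2)\ge0$, and the strong
maximum principle applies.

In the other case, choose Cartesian coordinates $(z,y)\in\R\times\R^{N-1}$ with
$\partial_zU_i>0$ near $x$, and define $\rho_i(t,y)$ by $U_i(\rho_i(t,y),y)=t$. Put
\[
\mathbf a(a,\xi)=\big(-a^{1-m}\Theta^m,\ a^{2-m}\Theta^{m-2}\xi\big),\qquad
\Theta=(1+|\xi|^2)^{1/2},\quad a>0 .
\]
Test \eqref{E} with $\zeta(U_i,y)$, $\zeta\in C^1_c$, and change variables. This gives
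$\dv\mathbf a(D\rho_i)=f_i\,\partial_t\rho_i$ weakly, where $D=(\partial_t,\nabla_y)$ and
$f_i$ is the value of $f(|\cdot|,t)$ at the point with coordinates $(\rho_i,y)$. The
quadratic form of $D\mathbf a(a,\xi)$ at a vector $(a',\xi')$ is
\[
a^{2-m}\Theta^{m-2}\Big[(m-1)\Big(\frac{\Theta a'}a-\frac{\xi\cdot\xi'}\Theta\Big)^2
+|\xi'|^2-\frac{(\xi\cdot\xi')^2}{\Theta^2}\Big],
\]
which is positive definite. Thus $w=\rho_2-\rho_1\ge0$ solves
\begin{equation}\label{lin}
\dv(A\,Dw)=f_2\,\partial_tw+bw,\qquad A=\int_0^1D\mathbf a(D\rho_1+\tau Dw)\,d\tau .
\end{equation}
Here $|b|$ is at most $\partial_t\rho_1$ times the Lipschitz constant of $f$ in $r$.
Since $w$ vanishes at a point, Harnack's inequality \cite[Theorem 8.20]{GT} gives
$w=0$ nearby.
\end{proof}

For the rest of this section, $U$ is as in Theorem \ref{criterion}.

\begin{lemma}\label{two}
Let $x\ne y$ be points of $S_r$ with $U(x)=U(y)$, and let $\sigma$ be the reflection
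exchanging them. Then $\nabla U(y)=\sigma\nabla U(x)$. If $x$ is ordinary, then
$U=U\circ\sigma$ near $x$.
\end{lemma}

\begin{proof}
Let $H\ni x$ be the half-space of $\sigma$. The $C^1$ solution $U_H$ touches both $U$
and $U\circ\sigma$ from above at $x$. So the three gradients agree at $x$. If $x$ is
ordinary, apply Lemma \ref{scp} twice.
\end{proof}

In particular, all points of a level set of $U|_{S_r}$ have the same type. By a
\emph{parallel} of $S_r$ we mean the boundary of a spherical cap with angular radius
in $(0,\pi)$. Its \emph{axis} is the line through the origin and the center of the cap.

\begin{lemma}\label{axis}
Let $L$ and $L_j$ be level sets of $U|_{S_r}$ and $U|_{S_{r_j}}$. Suppose that they are
parallels, that $L_j\to L$ in the Hausdorff sense, and that $L$ consists of ordinary
points. Then $L_j$ and $L$ have the same axis for large $j$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the reflection in a hyperplane containing the axis of $L$, and take
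$x\in L$ outside this hyperplane. By Lemma \ref{two}, $U=U\circ\sigma$ near $x$. For
large $j$, therefore, $\sigma$ maps a nonempty relatively open part of $L_j$ near $x$
into $L_j$. It follows that $\sigma L_j=L_j$. (For $N=2$, $L_j$ consists of one point
near $x$ and its image.) So the axis of $L_j$ is invariant under $\sigma$. Being
close to the axis of $L$, it lies in the hyperplane. Now use $N-1$ hyperplanes whose
intersection is the axis of $L$.
\end{proof}

\begin{lemma}\label{sphere}
Suppose that $U$ is not constant on $S_r$.
\begin{enumerate}
\item[(i)] A level set of $U|_{S_r}$ consisting of ordinary points has empty interior
in $S_r$.
\item[(ii)] If almost every point of $S_r$ is ordinary, then $U|_{S_r}$ is foliated
Schwarz symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the interior contains a point $y$ and has a boundary point $x$. By Lemma
\ref{two}, $U|_{S_r}$ is constant near $x$, a contradiction.

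(ii) Let $t$ lie strictly between the extreme values of $U|_{S_r}$, and put
$L_t=\{U=t\}\cap S_r$. Suppose first that the tangential gradient is nonzero at some
point of $L_t$. Such values $t$ are dense. By Lemma \ref{two},
\[
\nabla U(x)-\nabla U(y)=\lambda(x,y)(x-y)\qquad\text{for distinct }x,y\in L_t,
\]
with a scalar $\lambda(x,y)$. Three distinct points of a sphere are never collinear.
Adding the identities for the three sides of a triangle, we see that $\lambda$ is
constant. Thus $\nabla U(x)=\lambda x+b$ on $L_t$, and $b\ne0$. By Lemma \ref{two},
$x\cdot\nabla U(x)$ is constant on $L_t$, hence so is $b\cdot x$. Since $L_t$
disconnects $S_r$, it is a whole parallel, and $\{U>t\}\cap S_r$ is a cap.

Taking monotone limits, we find that for every intermediate $t$ the set
$\{U>t\}\cap S_r$ is an open cap and $\{U\ge t\}\cap S_r$ is a closed cap. By (i) and
the hypothesis, no level set has interior points. So each $L_t$ is a parallel, and the
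angular radius $\alpha(t)$ of the cap is a decreasing homeomorphism onto $(0,\pi)$.

Regard the center $P\in S_1$ of the cap as a function of $\alpha$. It is
$1$-Lipschitz, because the caps are nested. By Lemma \ref{axis}, it is constant near
each $\alpha$ whose level set is ordinary. This is the case for almost every $\alpha$,
since $x\mapsto\alpha(U(x))$ is equimeasurable on $S_r$ with a polar angle. Hence $P$
is constant.
\end{proof}

The next result is proved in Section \ref{s4}.

\begin{proposition}\label{band}
Let $r_0\in(R_1,R_2)$, and let $s$ denote $|x|-r_0$ or $r_0-|x|$. Suppose that $U$ is
foliated Schwarz symmetric in $\{0\le s<s_0\}$. Suppose also that $U=t_0$ on a band
$\mathcal B=\{s=0,\ \varphi\in J\}$, where $J\Subset(0,\pi)$ is an open interval.
\begin{enumerate}
\item[(i)] If the points of $\mathcal B$ are flat, then each of them has a
neighborhood in which $U=t_0$ for $s>0$.
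\item[(ii)] If they are ridge points, then there are an ordinary point $x$, with
$s(x)>0$ arbitrarily small, and a point $y$ with $|y|=|x|$,
$\varphi(y)\ne\varphi(x)$ and $U(y)=U(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $I$ be the open set of radii $r\in(R_1,R_2)$ for which $U|_{S_r}$ is not constant.
Assume $I\ne\emptyset$.

\smallskip\noindent\emph{Step 1.}
For $t_0\in\mathcal T$, let $E(t_0)$ be the set of $r\in I$ such that $S_r$ contains a
flat point with $U=t_0$. We claim that $E(t_0)$ contains no interval. Otherwise there
is an open shell in which the set $\{U=t_0\}$ is nonempty, proper, and made of flat
points. Choose a small ball, with closure in the shell, on which $U\ne t_0$ and whose
boundary meets $\{U=t_0\}$. Both (F1) and (F2) allow us to apply (K3) to $|U-t_0|$ in
this ball. So $\nabla U\ne0$ at a flat point, which is absurd.

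The set $E(t_0)$ is the intersection of a closed set and an open set, so it is nowhere
dense. Only finitely many $t_0$ matter in a compact shell. By (K2), the ridge points
have measure zero on almost every sphere. Hence Lemma \ref{sphere}(ii) applies for a
dense set of $r\in I$. By continuity, $U|_{S_r}$ is foliated Schwarz symmetric for
every $r\in I$. Its pole $P(r)$ is the direction of $\int_{S_r}U(x)\,x$, and so it is
continuous.

\smallskip\noindent\emph{Step 2.}
For $r\in I$, the tangential gradient is nonzero on a nonempty open subset of $S_r$.
This subset contains a nonsingular point, which must be ordinary. Its level set is a
parallel. The sets with the same level on nearby spheres are parallels converging to
it. By Lemma \ref{axis}, $P$ is locally constant.

Let $(r_1,r_2)$ be a component of $I$. Then $U$ is foliated Schwarz symmetric in the
corresponding shell. By monotonicity and Lemma \ref{sphere}(i), in this shell
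\begin{equation}\label{strict}
|x|=|y|,\quad\varphi(x)\ne\varphi(y),\quad x\text{ ordinary}
\quad\Longrightarrow\quad U(x)\ne U(y).
\end{equation}

\smallskip\noindent\emph{Step 3.}
Let $r_0\in[r_1,r_2]\cap(R_1,R_2)$, and suppose that $U=t_0$ on a band
$\mathcal B\subset S_{r_0}$. Choose the sign of $s$ so that small $s>0$ corresponds to
radii in $(r_1,r_2)$. As $\mathcal B$ has positive measure, its points are not
singular.

If they are ordinary, apply Lemma \ref{two} to two points of $\mathcal B$ with
different polar angles. The conclusion contradicts \eqref{strict} on nearby spheres.
If they are ridge points, Proposition \ref{band}(ii) contradicts \eqref{strict}. If
they are flat, Proposition \ref{band}(i) shows that $E(t_0)$ contains an interval,
contrary to Step 1.

So there is no such band. Since $U$ would be constant on the sphere at an interior
endpoint of $(r_1,r_2)$, we get $(r_1,r_2)=(R_1,R_2)$. The monotonicity is strict on
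every sphere.
\end{proof}

\section{Behaviour near a band of critical points}\label{s4}

Here we prove Proposition \ref{band}. We may assume $t_0=0$. We work near
$\mathcal B$, where the assumptions of Definition \ref{types} on $f$ are in force, and
we \emph{redefine $U$ as $0$ for $s<0$}. Since $U$ and $\nabla U$ vanish on
$\mathcal B$, the new function is a $C^1$ solution of $-\Delta_mU=h$. Here
$h=f(|x|,U)$ for $s>0$ and $h=0$ for $s<0$.

Let $\varphi_0$ vary in a compact subset of $J$, and put
$Q_\ell=(0,\ell)\times(\varphi_0-\ell,\varphi_0+\ell)$ in the $(s,\varphi)$-plane. The
constants below are uniform in $\varphi_0$.

\begin{lemma}\label{stream}
Let $\beta>0$ and $\Lambda\ge0$. If $\ell\le\ell_0(\Lambda)$ and
$|h|\le\beta+\Lambda|U|^{m-1}$ in $Q_{4\ell}$, then
\begin{equation}\label{st}
\iint_{Q_{2\ell}}|\nabla U|^m\,ds\,d\varphi\le C\ell^2(\beta\ell)^\mu ,
\end{equation}
with $C$ independent of $\beta$ and $\ell$. If $\Lambda=0$, then also
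$|\nabla U|^{m-1}\le C\beta\ell$ in $Q_\ell$.
\end{lemma}

\begin{proof}
The weight $\omega=r^{N-1}\sin^{N-2}\varphi$ is bounded above and below. Put
\[
X=\omega|\nabla U|^{m-2}U_s,\qquad Y=\omega r^{-2}|\nabla U|^{m-2}U_\varphi\le0,\qquad
B(s,\varphi)=\int_0^s\omega h\,ds' .
\]
These functions are continuous, and the equation reads $(X+B)_s+Y_\varphi=0$. So there
is $V\in C^1$ with $V_\varphi=X+B$, $V_s=-Y$, and $V=0$ for $s\le0$. Thus $V$ is
nonnegative and nondecreasing in $s$, and
\[
U_sV_\varphi-U_\varphi V_s=\omega|\nabla U|^m+U_sB .
\]

Take a cut-off function $\eta$ that is nonincreasing in $s$, equals $1$ on $Q_{3\ell}$,
vanishes near the three sides of $Q_{4\ell}$ other than $s=0$, and satisfies
$|\nabla\eta|\le C/\ell$. Set $\eps=\beta\ell^2$ and $w=\eta^\mu(V+\eps)^{-\mu}$. As
$U=0$ for $s\le0$, we have
\[
\iint_{Q_{4\ell}}(U_s\zeta_\varphi-U_\varphi\zeta_s)=0\qquad\text{for }
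\zeta=\eta^\mu(V+\eps)^{1-\mu}.
\]
Since $\eta^{\mu-1}(V+\eps)^{1-\mu}=w^{1/m}$, Young's inequality gives
\begin{equation}\label{cacc}
\iint w|\nabla U|^m\le C\ell^{2-\mu}+C\iint w|B|^\mu .
\end{equation}
On the other hand $U(0,\varphi)=0$, so H\"older's inequality yields
\[
|B(s,\varphi)|^\mu\le C(\beta\ell)^\mu
+C\Lambda^\mu\ell^{\mu+m-1}\int_0^s|\nabla U(s',\varphi)|^m\,ds' .
\]
Now $w\le\eps^{-\mu}$, and $w$ is nonincreasing in $s$. Therefore
\[
\iint w|B|^\mu\le C\ell^{2-\mu}+C\Lambda^\mu\ell^{\mu+m}\iint w|\nabla U|^m .
\]
For small $\ell$, this and \eqref{cacc} give
\begin{equation}\label{logb}
\iint w\,(|\nabla U|^m+|B|^\mu)\le C\ell^{2-\mu}.
\end{equation}

Let $Z=\log(1+V/\eps)$. From $|V_s|+|V_\varphi|\le C(|\nabla U|^{m-1}+|B|)$ and
\eqref{logb} we get $\iint_{Q_{3\ell}}(|Z_s|+|Z_\varphi|)\le C\ell$. Since $Z=0$ at
$s=0$, the mean of $Z$ on each segment $s=\text{const}$ of $Q_{3\ell}$ is at most $C$.
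On some such segment with $2\ell<s<3\ell$ we also have
$\int|Z_\varphi|\,d\varphi\le C$, and hence $Z\le C$. By monotonicity in $s$, it follows
that $V\le C\eps$ in $Q_{2\ell}$. So $w\ge c\,\eps^{-\mu}$ there, and \eqref{logb}
gives \eqref{st}.

The last assertion follows from \eqref{st} and (K1), applied in balls of $\R^N$ whose
radius is a small multiple of $\ell$.
\end{proof}

In the case of ridge points we put $\gamma=1$, $\kappa=f(r_0,0)$ and
$v(s)=-(\sgn\kappa)|\kappa|^{1/(m-1)}s^\mu/\mu$. In case (F2) we put $v=0$. In both
cases, let $k=m/(m-\gamma)$.

\begin{lemma}\label{blow}
In these two cases, as $s\downarrow0$ and locally uniformly for $\varphi\in J$,
\[
U=v(s)+o(s^k),\qquad\nabla U=v'(s)\nabla s+o(s^{k-1}).
\]
\end{lemma}

\begin{proof}
Let $K(\ell)=\sup_{Q_\ell}|U|$ and $a=(\gamma-1)/(m-1)\in[0,1)$. Lemma \ref{stream},
with $\Lambda=0$ and $\beta=CK(4\ell)^{\gamma-1}$, gives
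$K(\ell)\le C\ell^\mu K(4\ell)^a$. As $k(1-a)=\mu$, the function
$q(\ell)=\ell^{-k}K(\ell)$ satisfies $q(\ell)\le Cq(4\ell)^a$. So $q$ is bounded. Using
Lemma \ref{stream} again, we obtain $|U|\le Cs^k$ and $|\nabla U|\le Cs^{k-1}$.

Take $\ell_j\to0$ and points $x_j$ in a compact part of $\mathcal B$. Let $O_j$ be
orthogonal maps sending $e_1$ and $e_2$ to the directions of increasing $s$ and
$\varphi$ at $x_j$. By (K1), a subsequence of $\ell_j^{-k}U(x_j+\ell_jO_jy)$ converges
in $C^1_{loc}(\R^N)$. The limit $U_\infty$ depends only on $(y_1,y_2)$ and is
nonincreasing in $y_2$. It satisfies $|U_\infty|\le C(y_1)_+^k$ and
$|\nabla U_\infty|\le C(y_1)_+^{k-1}$. For $y_1>0$, $-\Delta_mU_\infty$ equals $\kappa$
in the ridge case and $\kappa|U_\infty|^{\gamma-2}U_\infty$ in case (F2).

By (K1) again, the two limits of $U_\infty$ as $y_2\to\pm\infty$ solve the corresponding
ordinary differential equation in $y_1$, with zero Cauchy data. Its only solution is
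$v$. In case (F2) this follows because $|v'|^m/\mu+\kappa|v|^\gamma/\gamma$ is constant
for any solution. By monotonicity, $U_\infty=v(y_1)$. Evaluating at $y=e_1$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{band}(i)]
In case (F1), let $\beta\to0$ in \eqref{st}.

Assume (F2). Fix $x_0\in\mathcal B$, and put $e=\nabla s(x_0)$ and $G(t)=\int_0^tf$. As
$f(0)=0$, we have $-\Delta_mU=f(U)$ in a full neighborhood of $x_0$. The Pohozaev
identity for $C^1$ solutions \cite{DMS} says that the continuous field
\[
|\nabla U|^{m-2}(\nabla U\cdot e)\nabla U-\Big(\frac1m|\nabla U|^m-G(U)\Big)e
\]
is divergence free. It vanishes for $s\le0$. Define
\begin{gather*}
\varrho(x)=s(x)+\Big|\frac x{|x|}-\frac{x_0}{|x_0|}\Big|^2,\qquad
\Omega_\delta=\{s>0,\ \varrho<\delta\},\qquad\Gamma_\delta=\{s>0,\ \varrho=\delta\},\\
D(\delta)=\int_{\Omega_\delta}|\nabla U|^m,\qquad M(\delta)=\sup_{\Omega_\delta}|U| .
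\end{gather*}
As $\delta\to0$, these sets shrink to $x_0$ and $\nabla\varrho=e+o(1)$ on them. The flux
of the field through $\Gamma_\delta$ is zero, so
$\int_{\Gamma_\delta}G(U)\le(\frac1m+o(1))\int_{\Gamma_\delta}|\nabla U|^m$.

Now $Uf(U)=(\gamma+o(1))G(U)$, and both sides are comparable to $|U|^\gamma$. Fix
$\vartheta\in(\gamma/m,1)$. By the coarea formula, for small $\delta$,
\begin{equation}\label{poh}
\int_{\Gamma_\delta}|U|^\gamma\le CD'(\delta),\qquad
c\int_{\Omega_\delta}|U|^\gamma\le\int_{\Omega_\delta}Uf(U)\le\vartheta D(\delta).
\end{equation}
Multiply the equation by $U$ and integrate over $\Omega_\delta$. With \eqref{poh} and
H\"older's inequality we get
\begin{equation}\label{ode}
(1-\vartheta)D\le\int_{\Gamma_\delta}|U||\nabla U|^{m-1}\le CM^{1/k}D' .
\end{equation}
By Lemma \ref{blow}, $M^{1/k}=o(\delta)$. Hence \eqref{ode} implies
$D(\delta)=O(\delta^n)$ for every $n$.

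On the other hand, $U$ is Lipschitz. So $|U|\ge M/2$ on a ball of radius $cM$ centered
in $\overline{\Omega_\delta}$, and a fixed fraction of this ball lies in
$\Omega_\delta$. By \eqref{poh}, $M^{\gamma+N}\le CD$. Then \eqref{ode} gives
$D\le CD^bD'$ with $b=1/(k(\gamma+N))$. If $D(\delta)>0$ for all $\delta>0$, integration
gives $D^b\ge c\delta$, a contradiction. Thus $U=0$ in some $\Omega_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{band}(ii)]
Replacing $U$, $f(r,t)$ and $P$ by $-U$, $-f(r,-t)$ and $-P$ if necessary, we may
assume $\kappa<0$. Then $v(s)>0$ for $s>0$. Fix $x_0\in\mathcal B$, and let $\sigma$ be
the reflection exchanging $x_0$ with a point of $\mathcal B$ of larger polar angle.
Near $x_0$ we have $U\ge U\circ\sigma$. Moreover, by Lemma \ref{blow}, the points with
$s>0$ are ordinary. So it suffices to rule out that $U>U\circ\sigma$ at all points near
$x_0$ with $s>0$. Suppose that this holds.

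Use coordinates $(z,y)$ centered at $x_0$, with $z$ along $\nabla s(x_0)$. Both $U$ and
$U\circ\sigma$ have the expansion of Lemma \ref{blow}. So their inverses
$\rho_1<\rho_2$, defined as in Lemma \ref{scp}, exist for small $t>0$ and small $|y|$.
The function $w=\rho_2-\rho_1$ is a positive solution of \eqref{lin}, and
$w(t,0)=O(t^{1/\mu})$. Let $t_j=\ell_j^\mu$ be a maximum point of
$t^{-1/(2\mu)}w(t,0)$ on $(0,1/j]$, and put
\[
w_j(T,Y)=\frac{w(t_jT,\ell_jY)}{w(t_j,0)} .
\]
Then $w_j(1,0)=1$, and $w_j(T,0)\le T^{1/(2\mu)}$ for $T\le1$.

By Lemma \ref{blow}, the rescaled inverses $\ell_j^{-1}\rho_i(t_jT,\ell_jY)$ converge to
$v^{-1}(T)$ in $C^1_{loc}(\{T>0\})$. Hence $w_j$ solves an equation of the form
\eqref{lin} whose coefficients converge locally uniformly:
\[
A\to\operatorname{diag}\big((m-1)a^{-m},\,a^{2-m}I_{N-1}\big),\qquad f_2\to\kappa,
\qquad b\to0,
\]
where $a=(v^{-1})'(T)$. By the Harnack, H\"older and Caccioppoli estimates, a
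subsequence of $w_j$ converges locally uniformly to a positive solution $w_\infty$ of
the limit equation in $\{T>0\}$. In the variable $z=v^{-1}(T)$ we have
$\partial_T=a\partial_z$ and $a^{1-m}=|\kappa|z$. So this equation becomes
\[
\mathcal Lw_\infty:=(m-1)\partial_z^2w_\infty+\frac mz\,\partial_zw_\infty
+\Delta_Yw_\infty=0\qquad\text{for }z>0,
\]
and $w_\infty(z,0)\to0$ as $z\to0$.

The function $q=1+z^2-|Y|^2/N$ satisfies $\mathcal Lq>0$, and $\mathcal Lz^{1-\mu}=0$.
Consider the cylinder $0<z<1$, $|Y|^2<2N$. We have $q\le0$ on its side, and
$cq\le w_\infty$ on its face $z=1$ for some $c>0$. Also $z^{1-\mu}\to\infty$ as $z\to0$.
By the maximum principle, $w_\infty+\eps z^{1-\mu}\ge cq$ in the cylinder for every
$\eps>0$. Hence $w_\infty(z,0)\ge c$ for $0<z<1$, a contradiction.
\end{proof}

\section{Symmetry of minimizers}\label{s5}

\begin{definition}
A minimizer $u$ of \eqref{P} has a \emph{dead core} if the set
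\[
\{x\in\Omega:\ \nabla u(x)=0,\ \ g(|x|,u(x))=c+d|u(x)|^{p-2}u(x)\}
\]
has positive surface measure on some sphere $S_r$, $R_1<r<R_2$.
\end{definition}

We can now state the main result of the paper.

\begin{theorem}\label{main}
Assume \eqref{exps} and \eqref{growth}, and let $u$ be a minimizer of \eqref{P}. Then
$u$ is radial or strictly foliated Schwarz symmetric in each of the following cases.
\begin{enumerate}
\item[(a)] $F\equiv0$.
\item[(b)] $F_t$ is continuous, and locally Lipschitz in $r$ uniformly for bounded $t$,
and $u$ has no dead core.
\item[(c)] $m=2$ and $F_t$ is locally Lipschitz in $t$, uniformly in $r$. In addition,
$p\ge2$, or \eqref{sign} holds, or $u\ne0$ a.e.\ on every sphere $S_r$.
\item[(d)] $m\le2$, $F=F(t)$ is real analytic, and either $p\ge m$ or \eqref{sign} holds.
\end{enumerate}
If $F$ does not depend on $r$, then $u$ is not radial. In particular, in cases (a) and
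(d) every minimizer is strictly foliated Schwarz symmetric.
\end{theorem}

\begin{proof}
Let $U=\Psi(u)$. We argue in three steps.

\smallskip\noindent\emph{Step 1.}
Two-point rearrangement commutes with $\Psi$, and it preserves every integral of a
function of $(|x|,U,|\nabla U|)$; see \cite{BS}. So each $u_H$ is a minimizer. By
\eqref{d} and \eqref{c}, it has the same multipliers as $u$. Thus $U$ and all $U_H$
solve \eqref{euler} with the same $f$.

\smallskip\noindent\emph{Step 2.}
We check the other hypothesis of Theorem \ref{criterion}.

(a) Here $d<0$, so $f$ has exactly one zero $t_0$. Take $\mathcal T=\{t_0\}$. We have
$f(t_0+\tau)=(\kappa+o(1))|\tau|^{\gamma-2}\tau$ with $\kappa>0$, where $\gamma=2$ if
$c\ne0$ and $\gamma=p$ if $c=0$. So (F1) holds if $\gamma\ge m$, and (F2) holds if
$\gamma<m$. There are no singular points.

(b) Condition (L) holds everywhere. Hence the singular points belong to the set in the
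definition of a dead core.

(c) As $F(r,0)=0$, the function $g$ is locally Lipschitz in $t$. The term
$-d(1+|t|)^\theta|t|^{p-2}t$ is locally Lipschitz if $p\ge2$, and it is increasing if
\eqref{sign} holds. Then all points are ordinary. In the remaining case, all points
with $u\ne0$ are ordinary.

(d) The function $f$ does not vanish identically on a half-line $\pm t>0$. Otherwise,
testing with $U^\pm$ would show that $U^\pm$ is constant, whereas $U$ changes sign. Now
$g$ is analytic on each closed half-line. So the zeros of $g(t)-c-d|t|^{p-2}t$ do not
accumulate, not even at $0$, as the leading term of the expansion there shows. Let
$\mathcal T$ be the set of zeros of $f$. At a zero $t_0\ne0$, $f$ is Lipschitz, and (F1)
holds because $m\le2$. If $f(0)=0$, then (F1) holds at $0$ when $p\ge m$. When $p<m$ we
have $d<0$ and $p<2$, so (F2) holds with $\gamma=p$. There are no singular points.

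Theorem \ref{criterion} now gives the first assertion.

\smallskip\noindent\emph{Step 3.}
Let $F=F(t)$, and suppose that $U=U(r)$ is radial. Fix $x_0\in S_{R_2}$, and let
$\omega_N=|B_1|$. Define $T(\rho)$ by
$\omega_N(T^N-R_1^N)=|\Omega\cap B_\rho(x_0)|$. Then $T(|x-x_0|)$ and $|x|$ are
equimeasurable in $\Omega$.

Let $a$ be the area of $\partial B_\rho(x_0)\cap B_{R_2}$. By convexity,
$a\le\frac12N\omega_N\rho^{N-1}$. The cone over this surface with vertex $x_0$ lies in
$B_\rho(x_0)\cap B_{R_2}$, so $\rho a\le N\omega_NT^N$. Therefore
\[
a^N\le\tfrac12N\omega_N(\rho a)^{N-1}\le\tfrac12\big(N\omega_NT^{N-1}\big)^N,
\qquad 0\le T'\le\frac a{N\omega_NT^{N-1}}\le2^{-1/N}.
\]
The function $V(x)=U(T(|x-x_0|))$ is equimeasurable with $U$, and
$\int|\nabla V|^m\le2^{-m/N}\int|\nabla U|^m$. This contradicts the minimality of $u$.
\end{proof}

\begin{corollary}\label{eigen}
For every $1<m<\infty$, every second Dirichlet eigenfunction of $-\Delta_m$ in $\Omega$
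is radial or strictly foliated Schwarz symmetric. In a ball it is strictly foliated
Schwarz symmetric.
\end{corollary}

\begin{proof}
We use the following result \cite[Lemma 1.1]{Bo}. The eigenvalue $\lambda_2$ is the
minimum, over sign changing $v\in W_0^{1,m}(\Omega)$, of the larger of the Rayleigh
quotients of $v^+$ and $v^-$. For each minimizer $v$ there are $\alpha,\beta>0$ such that
$\ell(v)$ is a second eigenfunction, where $\ell(t)=\alpha t$ for $t\ge0$ and
$\ell(t)=\beta t$ for $t<0$.

If $U$ is a second eigenfunction, this applies to $v=U_H$. So $\ell(U_H)\in C^1(\Omega)$.
We show that $\alpha=\beta$. By (K3), there is $x\in\Omega$ with $U(x)=0$ and
$\nabla U(x)\ne0$.

If $x\in\partial H$, then $U_H$ vanishes at $x$ and is differentiable there, with
gradient $\nabla U(x)$ or $\sigma\nabla U(x)$. Hence $\alpha=\beta$. If
$x\notin\partial H$, then the maximum and the minimum of $\ell(U)$ and
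$\ell(U\circ\sigma)$ are $C^1$ near $x$. Either $\ell(U)$ equals one of them near $x$, or
it lies between them and they touch at $x$. In both cases $\ell(U)$ is differentiable at
$x$, and again $\alpha=\beta$.

Thus each $U_H$ solves $-\Delta_mU_H=\lambda_2|U_H|^{m-2}U_H$. Theorem \ref{criterion}
applies with $\mathcal T=\{0\}$ and (F1). In a ball, second eigenfunctions are not
radial \cite{ADS}.
\end{proof}

\section{Symmetry breaking in dimension 2}\label{s6}

We show that the assumption on dead cores cannot be dropped from Theorem
\ref{main}(b).

\begin{theorem}\label{example}
Let $N=m=p=2$ and $0\le\theta<1$. There are an annulus $\Omega$ and a function $F$
satisfying \eqref{growth}, with $F_t$ continuous, and locally Lipschitz in $r$ uniformly
for bounded $t$, such that \eqref{P} has a minimizer which is not foliated Schwarz
symmetric.
\end{theorem}

\begin{proof}
Let $\Omega=\{R<|x|<R+2\pi\}$, $s=|x|-R$ and $\eps=R^{-1/2}$. Here $\varphi$ denotes the
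angle on the full circle. Put $J_1=(0,\frac\pi2)$, $M=[\frac\pi2,\frac{3\pi}2]$ and
$J_2=(\frac{3\pi}2,2\pi)$. Let $b(s)$ equal $\cos s$ on $J_1$, $0$ on $M$, and
$-2\cos s$ on $J_2$. Take a smooth $\chi\ge0$ that is positive exactly in the interior of
$M$ and equals $1$ for $|s-\pi|\le1$. For $K\ge0$ define
\begin{gather*}
W_K(s,V)=-V^2+\frac{V^2(V-b(s))^2}{1+V^2}+\chi(s)\big(K|V|^{4/3}+\sqrt K\,(s-\pi)V\big),\\
F(R+s,t)=-\eps^2(1+|t|)^{2\theta}\,W_K\big(s,\Psi(t)/\eps\big).
\end{gather*}
We extend $F$ constantly in $r$ outside $[R,R+2\pi]$. It has the required growth and
regularity. Write $\Psi(v)=\eps V$ and $\Phi_\eps(V)=\Phi(\eps V)/\eps$. Then \eqref{P}
consists in minimizing
\[
E_K(V)=\frac1R\int_\Omega\big(|\nabla V|^2+W_K(s,V)\big)\,dx
\]
under the constraints $\int_\Omega\Phi_\eps(V)=0$ and
$\frac1R\int_\Omega\Phi_\eps(V)^2=1$. Note that $dx/R=(1+s/R)\,ds\,d\varphi$, and that
$|V|\le|\Phi_\eps(V)|$.

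\smallskip\noindent\emph{Step 1.}
Consider the auxiliary problem of minimizing $E_0$ among admissible $V$ that vanish for
$s\in M$. We claim that, for large $R$, each of its minimizers is nonradial both over
$J_1$ and over $J_2$.

For $V\in H^1(0,2\pi)$ vanishing on $M$, let $e(V)=\int(V_s^2+W_0(s,V))\,ds$. We have
$\int_{J_i}V_s^2\ge\int_{J_i}V^2$, with equality only for multiples of $b$. So $e\ge0$,
and $e$ vanishes exactly on the set $\mathcal Z$ of the four functions that equal $0$ or
$b$ on each $J_i$. Moreover, $e$ is coercive and weakly lower semicontinuous. Hence for
every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{dist}
\operatorname{dist}_{L^2}(V,\mathcal Z)^2\le\delta+C_\delta\,e(V).
\end{equation}

Take $V=b(s)\eta_i(\varphi)$ over $J_i$, where $\eta_i$ equals $1$ on an arc of length
$a_i$ and decays linearly to $0$ on two adjacent arcs of length $1/R$. The constraints
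are affine in $(a_1,a_2)$. As $R\to\infty$ they converge to
\begin{equation}\label{sys}
a_1-2a_2=0,\qquad\pi(a_1/4+a_2)=1 .
\end{equation}
This system has the unique solution $(\frac4{3\pi},\frac2{3\pi})\in(0,2\pi)^2$. So the
constraints can be met for large $R$, and the auxiliary minimum is at most $C/R$.

Let $V_R$ be an auxiliary minimizer. Since $\iint V_R^2\,ds\,d\varphi\le1$, we get
$\int e(V_R(\cdot,\varphi))\,d\varphi\le C/R$. By \eqref{dist}, there are measurable
$Z_R$ with $Z_R(\cdot,\varphi)\in\mathcal Z$ and $V_R-Z_R\to0$ in $L^2(ds\,d\varphi)$.

The functions $U_R=\eps V_R$ are bounded in $H^1(\Omega)$, hence in every $L^n(\Omega)$
with $2\le n<\infty$, uniformly in $R$. As $Z_R$ is uniformly bounded,
$\int_{\{|U_R|>\delta\}}U_R^2\,dx\to0$ for each $\delta>0$. By interpolation, the same
holds for higher powers. Since $\Phi(t)=t+O(t^2)$ near $0$ and $\Phi$ has polynomial
growth, $\|\Phi(U_R)-U_R\|_{L^2(\Omega)}\to0$. In other words,
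$\Phi_\eps(V_R)-V_R\to0$ in $L^2(ds\,d\varphi)$.

Let $a_i(R)$ be the measure of the set of angles for which $Z_R=b$ on $J_i$. By the
constraints, $(a_1(R),a_2(R))$ tends to the solution of \eqref{sys}. If $V_R$ were radial
over $J_i$ along a sequence, then $a_i(R)$ could accumulate only at $0$ or $2\pi$. This
proves the claim. We now fix such an $R$.

\smallskip\noindent\emph{Step 2.}
Let $V_K$ minimize $E_K$. Then $E_K(V_K)$ does not exceed the auxiliary minimum. By
Young's inequality, $\sqrt K\,|s-\pi||V|\le\frac K2|V|^{4/3}+C/K$. Hence, along a
sequence $K\to\infty$, $V_K$ converges weakly in $H^1(\Omega)$ to an auxiliary minimizer
$V_\infty$. So $V_K$ is nonradial over both $J_1$ and $J_2$ for large $K$.

The Euler equation is
\[
-\Delta V_K=-\tfrac12\partial_VW_K(s,V_K)-\Phi'(\eps V_K)\big(c_K+d_K\Phi_\eps(V_K)\big).
\]
Over $J_1$ the terms with $K$ are absent, and the functions $\Phi'(\eps V_\infty)$ and
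$\Phi'(\eps V_\infty)\Phi_\eps(V_\infty)$ are linearly independent. Testing with two
fixed functions supported there shows that $c_K$ and $d_K$ are bounded.

For $|V_K|\ge1$ and large $K$, the terms with $K$ on the right-hand side have a sum of
sign opposite to that of $V_K$. The local bound for subsolutions, applied to
$(\pm V_K-1)^+$, therefore gives $|V_K|\le D$ for $|s-\pi|\le1$, with $D\ge1$
independent of $K$.

\smallskip\noindent\emph{Step 3.}
Put $s_K=\pi-2c_K/\sqrt K$, so that $s_K\to\pi$. For $|s-s_K|\le\frac12$ we have
\[
-\Delta V_K=-\tfrac23K|V_K|^{1/3}\sgn V_K-\tfrac12\sqrt K\,(s-s_K)+O(|V_K|),
\]
uniformly in $K$. Let $\psi=8D|s-s_K|^3$. Then $\psi\ge|V_K|$ on the boundary of this
shell, and $|\Delta\psi|\le C|s-s_K|$ inside it. On the set $\{V_K>\psi\}$, for large $K$,
\[
-\Delta V_K\le-\tfrac K2V_K^{1/3}+\tfrac12\sqrt K\,|s-s_K|
\le\big(\tfrac12\sqrt K-K\big)|s-s_K|\le-\Delta\psi .
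\]
Testing with $(V_K-\psi)^+$ gives $V_K\le\psi$, and in the same way $-V_K\le\psi$. Thus
$V_K$ vanishes on the circle $s=s_K$.

Rotate the part of $V_K$ inside this circle by the angle $\pi$, and leave the rest
unchanged. This gives another minimizer. If both minimizers were foliated Schwarz
symmetric, their common nonradial outer part would determine a common pole $P$. The
inner part of $V_K$ would then be foliated Schwarz symmetric with respect to both $P$
and $-P$, and hence radial. This contradicts Step 2.
\end{proof}

\end{document}
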